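\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Remark}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{{\mathcal H}om}
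\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[The resolution property in codimension two]{The resolution property in codimension two for non-reduced schemes and for stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separated noetherian scheme or algebraic space has the resolution property outside a closed subset of codimension at least three. This settles a conjecture of Gross, which Mathur and Schr\"oer had proved for reduced excellent schemes. We obtain the same conclusion for algebraic stacks with finite diagonal that are of finite type over a noetherian ring. In particular, every such stack of dimension two is the quotient of a quasi-affine scheme by a general linear group, even if it is non-reduced or has wild stabilizers.
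\end{abstract}
\subjclass[2020]{Primary 14F06, 14A20; Secondary 14J60, 14F22}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the construction of vector bundles on schemes, algebraic spaces and stacks that need not be reduced and need not carry any non-trivial line bundle. A vector bundle is a locally free sheaf of finite rank. A noetherian scheme, space or stack has the {\em resolution property} if each of its coherent sheaves is a quotient of a vector bundle. Totaro \cite{Totaro} asked whether all separated schemes, and more generally all stacks with affine diagonal, have this property.

The answer is classically affirmative for quasi-projective schemes and for regular separated schemes, where line bundles suffice. Without line bundles much less is known. Schr\"oer and Vezzosi \cite{SV} treated normal separated surfaces, Gross \cite{Gross-surf} all separated algebraic surfaces, and Mathur \cite{Mathur-res} normal separated tame stacks of dimension two over a field. For higher dimension, Gross conjectured that a separated scheme acquires the resolution property after removing a closed subset of codimension at least three (\cite{Gross-thesis}, Conjecture 2.0.3). Mathur and Schr\"oer \cite{MS} proved this for reduced excellent schemes and for a large class of algebraic spaces. They were able to allow nilpotents over fields of positive characteristic.

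Our first result proves the conjecture with no assumption on the nilpotents, the characteristic or excellence (cf.\ Theorem \ref{thm-spaces}).

\begin{thm} \label{thm-intro-spaces}
Let $X$ be a separated noetherian scheme or algebraic space. Then every affine open subscheme of $X$ is contained in an open subspace that has the resolution property and whose complement has codimension at least three.
\end{thm}

In the introduction of \cite{MS} it is asked whether the resolution property also holds away from codimension three for stacks with finite diagonal. It was known for smooth generically tame Deligne--Mumford stacks with quasi-projective coarse space \cite{KV}, in the cases treated in \cite{Mathur-res}, and, under mild hypotheses, for $\mu_n$-gerbes \cite{Mathur-Br}. We show that it holds in general (cf.\ Theorem \ref{thm-stacks}).

\begin{thm} \label{thm-intro-stacks}
Let $\cX$ be an algebraic stack with finite diagonal that is of finite type over a noetherian ring. Then, outside a closed subset of codimension at least three, $\cX$ has the resolution property and is the quotient of a quasi-affine scheme by some $\GL_n$.
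\end{thm}

Already in dimension two this removes the normality, the tameness and the ground field from the main theorem of \cite{Mathur-res}.

Let us indicate the difficulty. Suitable bundles are available on an open subset $U$ that contains all points of codimension at most one. Such a subset misses only finitely many points $z$ of codimension two. If $z$ is a regular point, then every bundle on $U$ extends across $z$. However, a generically non-reduced scheme has no regular points. A construction that takes care of some of the points $z$ is then liable to fail at new ones.

We overcome this by using elementary transformations along one fixed divisor $H \subset U$. Near each point $z$ we connect a global bundle to a free one by a chain of elementary transformations. Then we approximate these finitely many local chains by a single global chain. The main point is that the approximation can be chosen so that it creates no new singularity in codimension two.

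Elementary transformations are due in this generality to Maruyama \cite{Maruyama}. Modifications of bundles along divisors have been applied to the present circle of problems in \cite{SV}, \cite{Gross-surf} and \cite{Mathur-Br}. Using elementary matrices to glue bundles goes back to Gabber \cite{Gabber} (cf.\ also \cite{Mathur-res}). From \cite{MS} we take Theorem \ref{thm-MS} below and the idea that it suffices to resolve a single sheaf.

Section \ref{sec-open} collects the results that we quote and two lemmas on open subsets. In Section \ref{sec-approx} we prove the approximation theorem on the divisor (Proposition \ref{prop-approx}). It is used in Section \ref{sec-elem} to globalize chains of elementary transformations (Proposition \ref{prop-transfer}). Both sections deal with modules over a coherent sheaf of algebras that may be non-commutative. Taking the structure sheaf leads in Section \ref{sec-spaces} to Theorem \ref{thm-intro-spaces}. In Section \ref{sec-stacks} we take the endomorphism algebra of a bundle that locally comes from a finite flat cover. This gives Theorem \ref{thm-intro-stacks}.

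%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large open subsets of separated spaces} \label{sec-open}

Here we fix our conventions and state the known results on which we rely.

\begin{notation} \label{not-general}
All algebraic spaces are separated and noetherian. For a point $x$ of an algebraic space $X$ we denote by $(\oo_x, \fm_x)$ the henselian local ring of $X$ at $x$, by $X_x$ its spectrum, and by $X_x^{\circ}$ the punctured spectrum. The morphism $X_x \to X$ is flat and affine. The {\em codimension} of $x$ is $\dim X_x$.

An open subspace $U \subset X$ is called {\em $c$-dense} if it contains all points of codimension at most $c$. In this case the points $z \notin U$ of codimension $c+1$ are generic points of $X \setminus U$. Thus, they are finite in number and satisfy $U \times_X X_z = X_z^{\circ}$.

By $\rho: \cX \to X$ we denote either the identity of $X$ or the coarse moduli space of a stack $\cX$ as in Theorem \ref{thm-intro-stacks}. In the second case $X$ is separated and of finite type over the ground ring, $\rho$ is a proper homeomorphism, and $\rho_* \oo_{\cX} = \oo_X$ (\cite{KM}, \cite{Conrad}). Codimension in $\cX$ is measured in $X$. For $S \to X$ we put $\cX_S := \cX \times_X S$. A bundle {\em over} $S$ is a vector bundle on $\cX_S$.
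\end{notation}

The first fact is \cite{Stacks}, Tags 0ADD and 09NN.

\begin{thm} \label{thm-AF}
Every finite set of points of codimension at most one in $X$ is contained in an affine open subscheme.
\end{thm}

Note also that every affine open subscheme is contained in a dense one. It suffices to add small disjoint affine neighborhoods of the missing generic points.

The next result is due to Mathur and Schr\"oer (\cite{MS}, Sections 3 and 4).

\begin{thm} \label{thm-MS}
If $X$ has an affine open subscheme $V$ such that $(X \setminus V)_{\rm red}$ is affine, then $X$ has the resolution property.
\end{thm}

A bundle on $\cX$ is {\em faithful} if the stabilizer group scheme of every geometric point acts faithfully on the fiber. Part (a) below is the theorem of Totaro \cite{Totaro} and Gross \cite{Gross-tensor}. Part (b) is derived from the results of Gross in \cite{Mathur-res}, Section 1.1.

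\begin{thm} \label{thm-TG}
\begin{itemize}
\item[(a)] $\cX$ has the resolution property if and only if it carries a vector bundle whose frame bundle is a quasi-affine scheme.
\item[(b)] If $\cX$ carries a faithful bundle and $X$ has the resolution property, then $\cX$ has the resolution property.
\end{itemize}
\end{thm}

We will use two standard facts on projective modules. Over a noetherian ring of dimension at most one, a projective module of constant rank with trivial determinant is free. Over a possibly non-commutative semilocal ring $A$, stably free modules of finite rank are free. Moreover, every matrix in $\GL_n(A)$ is the product of an element of the group $\EL_n(A)$ generated by the elementary matrices and of a diagonal matrix. If $A$ is commutative, then $\SL_n(A) = \EL_n(A)$. See \cite{Bass}, Chapters IV and V.

Bundles will be extended by means of the following lemma.

\begin{lemma} \label{lem-glue}
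Let $U \subset X$ be open and let $Z$ be a set of generic points of $X \setminus U$. Suppose we are given a bundle $\cE$ over $U$ and, for each $z \in Z$, a bundle $\cE_z$ over $X_z$ together with an isomorphism $\cE \cong \cE_z$ over $X_z^{\circ}$. Then these data come from a bundle over an open subspace containing $U \cup Z$. Compatible homomorphisms from $\cE$ and the $\cE_z$ to a coherent sheaf on $\cX$ can be extended at the same time.
\end{lemma}

\begin{proof}
We add one point $z$ at a time. The data at $z$ descend to an \'etale neighborhood $X' \to X$ of $z$ with trivial residue field extension. Put $C := (X \setminus U)_{\rm red}$. Since $z$ is a generic point of $C$, we can shrink $X'$ so that $X' \times_X C \to C$ is an open immersion whose image contains no other point of $Z$. Then quasi-coherent sheaves over the union of $U$ and the image of $X'$ are the same as pairs of quasi-coherent sheaves over $U$ and $X'$ with an isomorphism over $U \times_X X'$ (\cite{Rydh}, Theorem B).
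\end{proof}

The divisor along which we will work is provided by the next lemma.

\begin{lemma} \label{lem-divisor}
Assume that $X$ has no embedded points, and let $V \subset X$ be a dense affine open subscheme. Then there are a $1$-dense open subscheme $U \supset V$ and an effective Cartier divisor $H \subset U$ without embedded points such that $U \setminus H = V$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-AF}, the points $\eta_1,\ldots,\eta_s \notin V$ of codimension one lie in an affine open subscheme $V'$. By prime avoidance there is a non-zero divisor $h \in \oo(V')$ that vanishes on $V' \setminus V$. The $\eta_i$ are generic points of the subscheme $\{h = 0\}$. Remove from $V'$ the closures of all other associated points of this subscheme. Then $U := V \cup V'$ and $H := \{h = 0\}$ have the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation of rank one quotients on a divisor} \label{sec-approx}

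Our goal in this section is to find rank one quotients of a locally free module that are locally free in codimension one and have a prescribed behavior at finitely many boundary points. Later on, $Y$ will be the closure of the divisor $H$. Modules over non-commutative rings are always right modules.

\begin{notation} \label{not-approx}
Let $Y$ be an algebraic space without embedded points, let $H \subset Y$ be a dense open subscheme, and let $Z \subset Y \setminus H$ be a finite set of points of codimension one. Let $\cB$ be a coherent $\oo_H$-algebra whose associated points are generic points of $H$, and let $E$ be a locally free $\cB$-module of rank $n \geq 2$.

We write $K$ for the product of the local rings of $Y$ at its generic points and put
$$
B := \cB \otimes K, \qquad M := \Hom_B(E \otimes K, B).
$$
If $y \in H$ has codimension one, then $R_y$ denotes the local ring of $H$ at $y$. If $y \in Z$, then $R_y$ denotes the henselian local ring of $Y$ at $y$. In both cases the total ring of fractions of $R_y$ is $K_y = R_y[1/t]$, where $t$ is any non-zero divisor in the maximal ideal.

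We give $M_y := M \otimes_K K_y$ the topology in which the finitely generated $R_y$-submodules that span $M_y$ over $K_y$ form a basis of neighborhoods of $0$. If $L$ is one such submodule, then the modules $t^k L$ already form a basis. The ring $K_y$ is topologized in the same way.
\end{notation}

We begin with weak approximation.

\begin{lemma} \label{lem-weak}
If $\Sigma$ is a finite set of points $y$ as above, then $M$ has dense image in $\prod_{y \in \Sigma} M_y$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-AF} we can form the semilocal ring $R$ of $Y$ at the points of $\Sigma$ and the generic points. Choose a non-zero divisor $t \in R$ that vanishes on $\Sigma$ and a finitely generated $R$-submodule $L \subset M$ that spans $M$ over $K$. Put $L_y := L \otimes_R R_y$. Then $M_y = \bigcup_k t^{-k} L_y$. Since $R/t^N R = \prod_{y \in \Sigma} R_y/t^N R_y$, the map
$$
t^{-k} L \to \prod_{y \in \Sigma} t^{-k} L_y / t^{N-k} L_y
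$$
is surjective for all $k$ and $N$.
\end{proof}

We also need functions with large poles.

\begin{lemma} \label{lem-poles}
Let $\Spec R \subset Y$ be a dense affine open subscheme, and let $\Sigma'$ be the finite set of points of codimension one in $H$ that do not lie in $\Spec R$. Then there is an $f \in R$ such that, for every $y \in \Sigma'$, the element $f$ is a unit of $K_y$ and $f^{-N}$ tends to $0$ in $K_y$.
\end{lemma}

\begin{proof}
By the Krull--Akizuki theorem, the maximal ideals in the normalizations of the rings $(R_y)_{\rm red}$, $y \in \Sigma'$, define finitely many discrete valuations $v_1,\ldots,v_s$ on the residue fields of $K$. Since $Y$ is separated, $v_i$ has no center on $\Spec R$. Hence, $v_i$ takes a negative value on $R$.

There is even an $f \in R$ with $v_i(f) < 0$ for all $i$. Indeed, suppose that $f$ has this property for $i < k$, but $v_k(f) \geq 0$. Choose $g \in R$ with $v_k(g) < 0$. Then $f^N + g$ has the property for $i \leq k$ if $N \gg 0$.

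Fix $y \in \Sigma'$. Our element $f$ is a unit of $K_y$. Its inverse is integral over $R_y$ and lies in all maximal ideals of the integral closure of $R_y$ in $K_y$. Therefore, $L := R_y[f^{-1}]$ is finite over $R_y$, and $f^{-1}$ lies in its Jacobson radical. Thus, some power of $f^{-1}$ belongs to $t L$, and the assertion follows.
\end{proof}

\begin{defi}
Let $y \in H$ be a point of codimension one. We say that $\ffi \in M_y$ is {\em primitive} at $y$ if there is a unit $u \in K_y$ such that $u \ffi$ maps $E_y$ onto $\cB_y \subset B \otimes_K K_y$.
\end{defi}

The primitive elements form a non-empty open subset of $M_y$ by Nakayama's lemma. The following result imposes this condition at all points $y$ at once.

\begin{prop} \label{prop-approx}
For each $z \in Z$, let $\Omega_z \subset M_z$ be a non-empty open subset. Then there is a surjective homomorphism $\ffi \in M$ that is primitive at every point of codimension one in $H$ and whose image in $M_z$ lies in $\Omega_z$ for every $z \in Z$.
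\end{prop}

\begin{proof}
Choose a basis of $E$ on a dense open subset $H_0 \subset H$. It identifies $M$ with $B^n$. Let $\Sigma$ be the union of $Z$ and the finite set of points of codimension one in $H \setminus H_0$. For $y \in \Sigma \setminus Z$, let $\Omega_y \subset M_y$ be the set of primitive elements. By Lemma \ref{lem-weak} there is an element
$$
(a_1,\ldots,a_n) \in B^n
$$
that lies in $\Omega_y$ for all $y \in \Sigma$.

We may assume that $a_1$ is a unit of $B$. To see this, consider the local factors of $K$ separately. If the corresponding component of $Y$ does not meet $\Sigma$, then we simply replace $a_1$ by $1$ in this factor. Otherwise, take $t$ as in the proof of Lemma \ref{lem-weak}. Its powers are pairwise distinct in the residue field $k$ of the factor. Since $a_1$ has only finitely many eigenvalues on $B \otimes_K k$, the element $a_1 + t^N$ is a unit in this factor for $N \gg 0$. Moreover, it tends to $a_1$ at the points of $\Sigma$.

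Let $\Sigma_0$ be the finite set of points of codimension one in $H_0$ at which one of the sections $a_1^{-1}, a_1, \ldots, a_n$ of $\cB$ is not regular. It is disjoint from $\Sigma$. By Theorem \ref{thm-AF} and prime avoidance, there is a dense affine open subscheme $\Spec R \subset Y$ that contains $\Sigma$ and misses $\Sigma_0$. Let $\Sigma'$ and $f$ be as in Lemma \ref{lem-poles}. Observe that $\Sigma' \subset H_0$. Choose a non-zero divisor $t \in R$ that vanishes on $\Sigma$ and put
$$
c := t^i f^j, \qquad \ffi := (a_1, a_2 + c, a_3,\ldots,a_n).
$$
The homomorphism $\ffi$ is surjective because $a_1$ is a unit. We check the other conditions for $j \gg i \gg 0$. Let $y$ be a point of $Z$ or a point of codimension one in $H$.

{\it Case 1}: Let $y \in \Sigma$. Then $c \in t^i R_y$. Hence $\ffi \in \Omega_y$ if $i$ is large, independently of $j$.

{\it Case 2}: Let $y \in \Spec R \setminus \Sigma$. Then $y \in H_0 \setminus \Sigma_0$. Thus, all entries of $\ffi$ lie in $\cB_y$, and the first one is a unit of $\cB_y$. So $\ffi$ is primitive at $y$.

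{\it Case 3}: Let $y \in \Sigma'$. For fixed $i$ and growing $j$, the element $c^{-1} \ffi$ tends to $(0,1,0,\ldots,0)$ in $M_y$. This limit is primitive because $y \in H_0$. Hence, $\ffi$ is primitive at $y$ if $j$ is large.

As $\Sigma$ and $\Sigma'$ are finite, the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elementary transformations with prescribed local structure} \label{sec-elem}

In this section we first give a criterion for two lattices to be connected by elementary transformations. Then we show that such local chains can be globalized.

Let $S$ be a one-dimensional semilocal noetherian ring, let $h$ be a non-zero divisor in its Jacobson radical, and let $\Lambda$ be a finite $S$-algebra without $h$-torsion. Then $\Lambda[1/h]$ is artinian. A {\em lattice} in a free $\Lambda[1/h]$-module of rank $n$ is the $\Lambda$-submodule generated by a basis.

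\begin{defi}
A $\Lambda$-module is {\em $k$-filtered} if it has a filtration with $k$ factors, each isomorphic to $\Lambda/h\Lambda$. For lattices $P, P'$ of rank $n$ we write $P \succ P'$ if there is a $j \geq 0$ such that $h^j P' \subset P$ and $P/h^j P'$ is $jn$-filtered.
\end{defi}

If the last condition holds for $j$, then it holds for all larger integers because $h^j P'/h^{j+1} P' \cong (\Lambda/h\Lambda)^n$. The relation $\succ$ is transitive, and it is preserved by the automorphisms of the ambient module.

\begin{lemma} \label{lem-lattice}
Let $P \subset \Lambda[1/h]^n$ be a lattice, where $n \geq 2$. Then we have:
\begin{itemize}
\item[(a)] If $g = e \cdot \diag(u,1,\ldots,1)$ with $e \in \EL_n(\Lambda[1/h])$ and $u \in S^{\times}$, then $P \succ gP$.
\item[(b)] If $\Lambda$ is commutative and $P'$ is a lattice with $\wedge^n P' = \wedge^n P$, then $P \succ P'$.
\end{itemize}
\end{lemma}

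\begin{proof}
Assume first that $P = \Lambda^n$, with basis $b_1,\ldots,b_n$, and that $g$ is an elementary matrix. After renumbering, $g b_2 = b_2 + b_1 a h^{-j}$ with $a \in \Lambda$, and $g$ fixes the other basis vectors. The lattice $P''$ with basis $b_1, h^j b_2, b_3,\ldots,b_n$ satisfies $gP'' = P''$. The module $P/P''$ is $j$-filtered, and $P''/h^j gP \cong P''/h^j P$ is $j(n-1)$-filtered. Thus $P \succ gP$.

By transitivity and invariance we get $\Lambda^n \succ e\Lambda^n$ for all $e \in \EL_n(\Lambda[1/h])$. Diagonal matrices normalize this group. Hence $P_0 \succ eP_0$ whenever $P_0 = d\Lambda^n$ for an invertible diagonal matrix $d$.

An arbitrary lattice has the form $P = e_0 P_0$ with $P_0$ as above and $e_0 \in \EL_n(\Lambda[1/h])$. Since $u$ is a central unit of $\Lambda$, the matrix $\delta := \diag(u,1,\ldots,1)$ preserves $P_0$. So $gP = e_1 P_0$, where $e_1 := e \delta e_0 \delta^{-1}$ lies in $\EL_n(\Lambda[1/h])$. Applying $e_0$ to the relation $P_0 \succ e_0^{-1} e_1 P_0$ gives (a).

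In (b) we can write $P' = gP$ with $\det g = 1$. Then $g \in \EL_n(\Lambda[1/h])$, and (a) applies.
\end{proof}

Now we turn to the global situation.

\begin{notation} \label{not-elem}
Let $U \subset X$ be a $1$-dense open subscheme, and let $H \subset U$ be an effective Cartier divisor. Let $\cA$ be a coherent $\oo_U$-algebra on which the local equations of $H$ are non-zero divisors. We assume that all associated points of $\oo_H$ and of $\cA_H := \cA \otimes \oo_H$ are generic points of $H$.

Let $Z$ be the finite set of points of codimension two in $X \setminus U$. For $z \in Z$ and a sheaf $E$ on $U$, we denote by $E^z$ the pull-back of $E$ to $X_z^{\circ}$. The scheme $H_z := H \times_X X_z$ is artinian, possibly empty, and lies over the generic points of $H$. We write $S_z$ for the product of the henselian local rings of $X_z^{\circ}$ at the points of $H_z$, and $h \in S_z$ for an equation of $H$.
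\end{notation}

\begin{defi}
Let $E$ be a locally free $\cA$-module and let $z \in Z$. An injective homomorphism $N \to E^z$ of coherent $\cA^z$-modules is {\em $k$-admissible} if its cokernel has a filtration with $k$ factors, each isomorphic to $(\cA_H)^z$.
\end{defi}

If $H_z$ is empty, this just means that the map is an isomorphism. Statements about $S_z$ are void in this case.

\begin{obs} \label{rem-admissible}
(i) Let $\Lambda$ be a finite algebra over a noetherian local ring, and let $h$ be an element of the maximal ideal that is a non-zero divisor on $\Lambda$. Then the kernel of any surjection $\Lambda^n \to \Lambda/h\Lambda$ is free of rank $n$. Indeed, the map lifts to a surjection $\Lambda^n \to \Lambda$. The kernel $P$ of the lift is stably free, hence free, and the kernel in question is isomorphic to $P \oplus h\Lambda$.

(ii) Let $N$ be a coherent $\cA^z$-module without torsion along $H_z$, and let $\iota$ be an isomorphism from $N$ to $E^z$ over $X_z^{\circ} \setminus H_z$. Then $\iota$ extends to a $k$-admissible map if and only if $\iota(N \otimes S_z)$ is contained in $E \otimes S_z$ with $k$-filtered quotient. This is true because henselization is faithfully flat and does not change modules of finite length.
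\end{obs}

We call a submodule $\Delta$ of an $\oo_z$-module {\em large} if every element of the quotient is annihilated by a power of $\fm_z$. The following result is our main tool.

\begin{prop} \label{prop-transfer}
Let $E$ be a locally free $\cA$-module of rank $n \geq 2$, and let $k \geq 0$. For each $z \in Z$, let $\iota_z: N_z \to E^z$ be a $k$-admissible map, and let $\Delta_z \subset \Hom_{\cA^z}(N_z, E^z)$ be a large submodule. Then there is a coherent $\cA$-submodule $E' \subset E$ such that:
\begin{itemize}
\item[(a)] $E' = E$ on $U \setminus H$;
\item[(b)] $E'$ is locally free of rank $n$ outside a closed subset of $H$ whose points have codimension at least three in $X$;
\item[(c)] for each $z \in Z$ there is an isomorphism $\iota'_z: N_z \to (E')^z$ with $\iota'_z - \iota_z \in \Delta_z$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $k$. For $k = 0$ take $E' = E$. Let $k \geq 1$.

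Let $Y$ be the schematic closure of $H$ in $X$. It has no embedded points. A point $z \in Z$ lies in $Y$ if and only if $H_z \neq \emptyset$, and then it has codimension one in $Y$. So we are in the situation of Notation \ref{not-approx}, with the set $Z \cap Y$, the algebra $\cA_H$ and the module $E \otimes \oo_H$. For $z \in Z \cap Y$ we have $H_z = \Spec K_z$ and
$$
M_z = \Hom_{\cA^z}(E^z, (\cA_H)^z).
$$
The top factor in the filtration of the cokernel of $\iota_z$ provides a surjection $\ffi_z \in M_z$ such that $\iota_z$ maps $N_z$ into $\ker \ffi_z$. The quotient $\ker \ffi_z/\iota_z(N_z)$ is filtered by the remaining $k-1$ factors.

Choose a finitely generated $\oo_z$-submodule $\overline{E} \subset H^0(X_z^{\circ}, E^z)$ that generates the sheaf $E^z$. It is large. Let $\Gamma$ be the algebra of those $\cA^z$-linear endomorphisms of $E^z$ that preserve $\overline{E}$. It is finite over $\oo_z$ because it embeds into $\End_{\oo_z}(\overline{E})$, and it is large in $\End_{\cA^z}(E^z)$. As $X_z^{\circ}$ is quasi-affine, $\Gamma$ generates the sheaf $\sEnd_{\cA^z}(E^z)$. Composition with $\ffi_z$ maps this sheaf onto $\sHom_{\cA^z}(E^z, (\cA_H)^z)$. Therefore, $\ffi_z \Gamma$ spans $M_z$ over $K_z$.

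Choose $r \geq 1$ such that $\fm_z^r \Gamma \iota_z \subset \Delta_z$. By the above,
$$
\Omega_z := \ffi_z \circ (1 + \fm_z^r \Gamma)
$$
is an open subset of $M_z$. Note that $1 + \fm_z^r \Gamma$ is a group of automorphisms of $E^z$, since $\fm_z \Gamma$ lies in the Jacobson radical of $\Gamma$.

Now let $\ffi \in M$ be as in Proposition \ref{prop-approx}. Define $E_1 \subset E$ as the subsheaf of sections whose images in $E \otimes K$ are annihilated by $\ffi$. It is a coherent $\cA$-submodule that agrees with $E$ outside $H$. Let $y$ be a point of codimension at most one in $H$. Since $\ffi$ is surjective and primitive in codimension one, the stalk of $E_1$ at $y$ is the kernel of a surjection $E_y \to (\cA_H)_y$. By Remark \ref{rem-admissible}(i), it is free of rank $n$. The other points of $H$ have codimension at least three in $X$ because $H$ is a Cartier divisor. So we can remove from $U$ the closed set where $E_1$ is not locally free. This affects neither $Z$ nor the schemes $X_z^{\circ}$.

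For $z \in Z \cap Y$, the image of $\ffi$ in $M_z$ is $\ffi_z \circ g_z^{-1}$ for some $g_z \in 1 + \fm_z^r \Gamma$. By flatness we obtain $(E_1)^z = g_z(\ker \ffi_z)$. For $z \notin Y$ put $g_z := 1$. In both cases
$$
g_z \iota_z: N_z \to (E_1)^z
$$
is $(k-1)$-admissible and $g_z \iota_z - \iota_z \in \Delta_z$. We conclude by applying the induction hypothesis to $E_1$, the maps $g_z \iota_z$, and the large submodules $\Delta_z \cap \Hom_{\cA^z}(N_z, (E_1)^z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolutions on schemes and algebraic spaces} \label{sec-spaces}

We now apply the previous section with $\cA = \oo_U$. We first resolve one sheaf on a space without embedded points. Then we remove both restrictions.

\begin{prop} \label{prop-one-sheaf}
Assume that $X$ has no embedded points. Let $V \subset X$ be an affine open subscheme and let $\cF$ be a coherent sheaf on $X$. Then there is a $2$-dense open subspace containing $V$ on which $\cF$ is a quotient of a vector bundle.
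\end{prop}

\begin{proof}
We may assume that $V$ is dense. It suffices to show the following statement.

{\it Claim}: Let $\Sigma \subset X \setminus V$ be a finite set of points of codimension two. Then there are a vector bundle $\cE$ on a $2$-dense open subspace containing $V$ and a map $\cE \to \cF$ that is surjective on $V$, at all points of codimension one, and at the points of $\Sigma$.

Indeed, apply the Claim first with $\Sigma = \emptyset$. The support of the cokernel contains only finitely many points of codimension two. Apply the Claim again to these points, take the direct sum of the two maps, and remove the support of its cokernel.

In order to prove the Claim we may enlarge $\Sigma$. So we can assume that each point $\eta \notin V$ of codimension one either specializes to a point of $\Sigma$ or has no specialization of codimension two.

The points $\eta$ and the points of $\Sigma$ have codimension at most one in $(X \setminus V)_{\rm red}$. Hence, they lie in an affine open subscheme $C$ of this space. The set $U_0 := V \cup C$ is open in $X$ and $1$-dense. By Theorem \ref{thm-MS} there is a surjection
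$$
\psi: E_0 \to \cF|_{U_0}
$$
from a vector bundle. After adding summands on which $\psi$ is zero, we may assume that $E_0$ has constant rank $a$ and trivial determinant. We fix a trivialization of $\det E_0$.

Take $U$ and $H$ as in Lemma \ref{lem-divisor}. Removing a nowhere dense closed subset of $H$, we achieve that $U \subset U_0 \setminus \Sigma$ and that the irreducible components of $H$ are disjoint. Then, keeping $U$, we omit from the divisor $H$ those components whose closure contains no point of codimension two. We use Notation \ref{not-elem}. Thus $\Sigma \subset Z$, and each generic point of $H$ specializes to a point of $\Sigma$. For $z \in Z$ the scheme
$$
V_z := X_z^{\circ} \setminus H_z = V \times_X X_z
$$
is affine of dimension at most one.

For each $z \in Z$ we choose a surjection $\sigma_z: \oo^n \to (E_0)^z$ on $X_z^{\circ}$ such that $\psi \sigma_z$ extends to a map
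$$
\chi_z: \oo_z^n \to \cF \otimes \oo_z
$$
which is surjective if $z \in \Sigma$. For $z \in \Sigma$ this is possible because $z \in U_0$. For the other points, take finitely many sections that generate $(E_0)^z$ and multiply them by generators of a high power of $\fm_z$. By adding zero sections, we may assume that $n$ is independent of $z$ and that $b := n - a \geq 2$.

On $V_z$, the kernel of $\sigma_z$ is a direct summand with trivial determinant. Hence it is free. So there is a map $\tau_z: \oo^n \to \oo^b$ on $V_z$ such that
$$
\iota_z := (\sigma_z, \tau_z): \oo^n \to E_0 \oplus \oo^b
$$
is an isomorphism of determinant one on $V_z$.

Let $P_z$ be the kernel of $\sigma_z \otimes S_z$. Since $\sigma_z \otimes S_z$ is surjective and $\det \iota_z = 1$, the module $\tau_z(P_z)$ is a lattice in $S_z[1/h]^b$ with the same top exterior power as $S_z^b$. By Lemma \ref{lem-lattice}(b) we can choose one integer $j$ such that, for all $z \in Z$, we have $\tau_z(P_z) \subset h^{-j} S_z^b$ with $jb$-filtered quotient. Increasing $j$, we also get $\tau_z(S_z^n) \subset h^{-j} S_z^b$. Put
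$$
E := E_0|_U \oplus \oo_U(jH)^b
$$
and extend $\psi$ by zero to $E$. Then $\iota_z$ maps $S_z^n$ into $E \otimes S_z$. As $\sigma_z$ is surjective, the cokernel is $h^{-j} S_z^b/\tau_z(P_z)$. By Remark \ref{rem-admissible}(ii), the maps $\iota_z: \oo^n \to E^z$ are $jb$-admissible.

Let $\Delta_z$ be the module of maps $\delta: \oo^n \to E^z$ such that $\psi \delta$ extends to a map $\oo_z^n \to \fm_z (\cF \otimes \oo_z)$. It is large. Proposition \ref{prop-transfer} provides a subsheaf $E' \subset E$ and isomorphisms $\iota'_z: \oo^n \to (E')^z$. By our choice of $\Delta_z$, the map $\psi \iota'_z$ extends to a map $\oo_z^n \to \cF \otimes \oo_z$ that is congruent to $\chi_z$ modulo $\fm_z$.

Remove from $U$ the locus where $E'$ is not locally free. Then Lemma \ref{lem-glue} extends $E'$ and $\psi$ to a vector bundle $\cE$ and a map $\cE \to \cF$ on a $2$-dense open subspace. This map is surjective on $U \setminus H \supset V$. By Nakayama's lemma it is surjective at the points of $\Sigma$, hence also at the generic points of $H$. This proves the Claim.
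\end{proof}

The reduction to a single sheaf is an idea of Mathur and Schr\"oer (\cite{MS}, Section 6). We include a proof in the generality that we need.

\begin{lemma} \label{lem-single}
There is a coherent sheaf $\cG$ on $X$ such that every open subspace on which $\cG$ is a quotient of a vector bundle has the resolution property.
\end{lemma}

\begin{proof}
Choose an \'etale surjection $W \to X$ from an affine scheme. By Zariski's main theorem, $W$ is open in a space $\overline{W}$ with a finite morphism $p: \overline{W} \to X$. Let $\cI$ be the ideal sheaf of $\overline{W} \setminus W$ and put $\cG := p_* \cI$. Then $p_*(\cI^k)$ is a quotient of $\cG^{\otimes k}$ for $k \geq 1$. Since coherent sheaves extend from open subspaces, it is enough to show that every coherent sheaf $\cF$ on $X$ equals the sum $\cF'$ of the images of all maps $p_*(\cI^k) \to \cF$, $k \geq 1$.

Let $p^!\cF$ be the sheaf on $\overline{W}$ with $p_* p^! \cF = \sHom(p_* \oo_{\overline{W}}, \cF)$. Deligne's formula and adjunction give
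$$
H^0(W, p^!\cF) = \varinjlim_k \Hom(\cI^k, p^!\cF) = \varinjlim_k \Hom(p_*(\cI^k), \cF).
$$
The right-hand side does not change if we replace $\cF$ by $\cF'$. Since $W$ is affine, it follows that $p^!\cF' = p^!\cF$ on $W$. After base change to a strict henselization of $X$, the space $\overline{W}$ has a connected component that lies over $W$ and maps isomorphically to the base. On this component $p^!$ is the identity. Hence $\cF' = \cF$.
\end{proof}

Embedded points will be handled by deformation theory. The obstructions vanish because of the next lemma.

\begin{lemma} \label{lem-H2}
Let $D \subset X$ be a nowhere dense closed subset. Let $U \subset X$ be a $2$-dense open subspace, and let $V \subset U$ be an affine open subscheme. Then there is a $2$-dense open subspace $U'$ with $V \subset U' \subset U$ such that $H^2(U', \cG) = 0$ for every coherent sheaf $\cG$ on $U'$ with support in $D$.
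\end{lemma}

\begin{proof}
Give $D \cap U$ the reduced structure. Enlarge $D \cap V$ to a dense affine open subscheme $D_1$ of $D \cap U$. The finitely many points of codimension one in $D \cap U$ that are not in $D_1$ lie in an affine open subscheme $D_2$. All remaining points of $D \cap U$ have codimension at least two in $D$, hence at least three in $X$. Remove them from $U$ to get $U'$. Then $D \cap U'$ is separated and is the union of two affine open subschemes. So its coherent cohomology vanishes in degree two. Since $\cG$ has a finite filtration by coherent sheaves on $D \cap U'$, the lemma follows.
\end{proof}

We are ready for the proof of Gross's conjecture.

\begin{thm} \label{thm-spaces}
Let $X$ be a separated noetherian algebraic space and let $V \subset X$ be an affine open subscheme. Then there is a $2$-dense open subspace $U \supset V$ that has the resolution property.
\end{thm}

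\begin{proof}
Let $\cN \subset \oo_X$ be the ideal of sections with nowhere dense support. It is nilpotent, and it defines a subspace $X_1$ without embedded points. Proposition \ref{prop-one-sheaf} and Lemma \ref{lem-single} provide a $2$-dense open subspace $U \supset V$ such that $U \cap X_1$ has the resolution property. By Theorem \ref{thm-TG}(a), there is a bundle $E_1$ on $U \cap X_1$ with quasi-affine frame bundle.

We lift $E_1$ successively to the subspaces defined by the powers of $\cN$. The obstructions lie in the groups
$$
H^2(U, \sEnd(E_1) \otimes \cN^i/\cN^{i+1}), \qquad i \geq 1.
$$
By Lemma \ref{lem-H2}, all of them vanish after shrinking $U$. Thus, $E_1$ lifts to a bundle on $U$. Its frame bundle is a nilpotent thickening of a noetherian quasi-affine scheme. Hence it is a scheme, and it is quasi-affine because ampleness of the structure sheaf can be tested modulo a nilpotent ideal. Now Theorem \ref{thm-TG}(a) applies again.
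\end{proof}

For schemes there is also a statement on all of $X$.

\begin{corol}
Every coherent sheaf $\cF$ on a separated noetherian scheme is a quotient of a coherent sheaf that is locally free at all points of codimension at most two.
\end{corol}

\begin{proof}
By Theorem \ref{thm-spaces}, the scheme is covered by finitely many $2$-dense open subsets $U_i$ on which there are surjections $E_i \to \cF|_{U_i}$ from vector bundles. Extend each of them to a map from a coherent sheaf on the whole scheme to $\cF$, and take the direct sum. It is locally free on $\bigcap U_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolutions on stacks with finite diagonal} \label{sec-stacks}

In this section $\cX$ is an algebraic stack with finite diagonal that is of finite type over a noetherian ring, and $\rho: \cX \to X$ is its coarse moduli space. In view of Theorems \ref{thm-TG}(b) and \ref{thm-spaces}, it remains to construct a faithful bundle in codimension two. Our local models are the following bundles.

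\begin{defi}
Let $S \to X$ be a flat morphism from a noetherian scheme. A bundle over $S$ is {\em induced} if it is isomorphic to $q_* \oo_T$, where $T$ is a scheme and $q: T \to \cX_S$ is finite, flat and surjective. A bundle over an open subspace $U \subset X$ is {\em locally induced} if it becomes induced over an \'etale cover of $U$.
\end{defi}

In this situation $T$ is proper and quasi-finite over $S$, hence finite. Direct sums of induced bundles are induced. By a limit argument, a bundle that is induced over $X_x$ is locally induced over an open neighborhood of $x$.

\begin{lemma} \label{lem-induced}
\begin{itemize}
\item[(a)] For every $x \in X$ there is an induced bundle over $X_x$.
\item[(b)] Let $\cP$ be induced over a semilocal affine scheme $S$, and let $\cE$ be a bundle of constant rank $r$ over $S$. Then $\cP \otimes \cE \cong \cP^{\oplus r}$.
\item[(c)] A locally induced bundle $\cP$ is faithful. Moreover, $R^i\rho_*(\cP \otimes \cG) = 0$ for all $i > 0$ and all quasi-coherent sheaves $\cG$.
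\end{itemize}
\end{lemma}

\begin{proof}
(a) There is a flat quasi-finite surjection from an affine scheme onto $\cX$ (\cite{Stacks}, Tag 06MC). Since $X_x$ is henselian, the base change of this scheme has an open and closed part $T$ that is finite over $X_x$ and contains the closed fiber. The map $T \to \cX_{X_x}$ is flat, and it is finite because $\cX$ has finite diagonal. Its image is open and contains the closed point. So it is surjective.

(b) The projection formula gives $q_* \oo_T \otimes \cE \cong q_* q^* \cE$. The bundle $q^* \cE$ is free because $T$ is semilocal.

(c) We may assume that $\cP = q_* \oo_T$. The fiber of $q$ over a geometric point is a non-empty finite scheme. The stabilizer acts freely on it because $T$ is a scheme. Thus, it acts faithfully on the coordinate ring, which is the fiber of $\cP$. The vanishing holds because $\cP \otimes \cG \cong q_* q^* \cG$ and both $q$ and $\rho q$ are affine.
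\end{proof}

We start the construction in codimension one.

\begin{lemma} \label{lem-codim-one}
There is a bundle $\cP$ of constant rank and with trivial determinant over a $1$-dense open subspace of $X$ that is induced over $X_x$ for all points $x$ of codimension at most one.
\end{lemma}

\begin{proof}
Spreading out from the generic points, we obtain a dense affine open subscheme $V$ and an induced bundle $\cP_V$ over $V$. Taking multiples on the connected components, we may assume that it has constant rank $m$. For each point $\eta \notin V$ of codimension one, choose an induced bundle $\cQ_{\eta}$ over $X_{\eta}$, say of rank $n_{\eta}$. The scheme $X_{\eta}^{\circ}$ is artinian. So Lemma \ref{lem-induced}(b) gives
$$
\cP_V^{\oplus n_{\eta}} \cong \cP_V \otimes \cQ_{\eta} \cong \cQ_{\eta}^{\oplus m} \qquad \mbox{over } X_{\eta}^{\circ}.
$$
By Lemma \ref{lem-glue}, a multiple of $\cP_V$ can be glued to multiples of the $\cQ_{\eta}$. The result is a bundle $\cP_0$, say of rank $r$, with all required properties except for the one on the determinant. By Lemma \ref{lem-induced}(b), we can take
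$$
\cP := \cP_0 \otimes \bigl(\oo^{\oplus r-1} \oplus (\det \cP_0)^{-1}\bigr). \qedhere
$$
\end{proof}

The passage to codimension two uses elementary transformations of $\cP \otimes \cP$.

\begin{prop} \label{prop-codim-two}
If $\cX$ has no embedded points, then there is a locally induced bundle over a $2$-dense open subspace of $X$.
\end{prop}

\begin{proof}
We proceed in four steps.

{\it Step 1: The global data.} Let $\cP$ be as in Lemma \ref{lem-codim-one}, and let $m$ be its rank. Choose a dense affine open subscheme $V$ such that $\cP = p_* \oo_W$ over $V$, where $W$ is a scheme and $p: W \to \cX_V$ is finite, flat and surjective. The space $X$ has no embedded points because $\oo_X = \rho_* \oo_{\cX}$. Take $U$ and $H$ as in Lemma \ref{lem-divisor}, with $U$ so small that $\cP$ is defined over $U$. The local equations of $H$ are non-zero divisors on $\oo_{\cX}$. Put
$$
\cA := \rho_* \sEnd(\cP), \qquad \Phi(\cE) := \rho_* \sHom(\cP, \cE).
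$$
Then $\cA$ is a coherent $\oo_U$-algebra, and $\Phi$ is a functor to right $\cA$-modules. Both commute with flat base change.

Let $\eta$ be a generic point of $H$. By Lemma \ref{lem-induced}(b) there is an isomorphism $\cP^{\oplus m} \to \cP \otimes \cP$ over $X_{\eta}$. Modulo $\fm_{\eta}$ it agrees with a map that is defined over a Zariski neighborhood of $\eta$. This map is an isomorphism near $\eta$ by Nakayama's lemma. Over the local rings of $V$, such isomorphisms are given directly by Lemma \ref{lem-induced}(b).

Therefore, after removing a nowhere dense closed subset of $H$, we may assume the following:
\begin{itemize}
\item $\cP$ is locally induced over $U$;
\item $\cP \otimes \cP \cong \cP^{\oplus m}$ Zariski locally on $U$;
\item $U$, $H$ and $\cA$ satisfy the assumptions of Notation \ref{not-elem}.
\end{itemize}
These properties persist if we replace $\cP$ by a multiple, $W$ by the corresponding disjoint union, and $m$ by the new rank. From now on $U$ and $Z$ are fixed.

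{\it Step 2: The local data.} For each $z \in Z$ choose an induced bundle $\cQ_z$ over $X_z$, say of rank $n$. Taking determinants in the isomorphism $\cQ_z \otimes \det \cQ_z \cong \cQ_z$ shows that $\cQ_z^{\oplus n}$ has trivial determinant. So, after passing to multiples, we may assume that $\cP$ and all $\cQ_z$ have trivial determinant and the same rank $m \geq 2$.

Both $\cP$ and $\cQ_z$ are induced over $S_z$, because each factor of $S_z$ lies over $X_{\eta}$ for a generic point $\eta$ of $H$. Thus, Lemma \ref{lem-induced}(b) gives $\cP^{\oplus m} \cong \cQ_z^{\oplus m}$ over $S_z$. Passing to multiples once more, we may assume that $\cP \cong \cQ_z$ over $S_z$ for all $z$. We fix trivializations of the determinants and still denote the common rank by $m$.

Now fix $z \in Z$ and write $\cQ := \cQ_z = q_* \oo_T$. The scheme $V_z := X_z^{\circ} \setminus H_z$ is affine of dimension at most one. The same is true for the base changes of $W$ and $T$ to $V_z$. Hence, on these two schemes there are isomorphisms of determinant one
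$$
\tau: p^* \cQ \to p^* \cP \qquad \mbox{and} \qquad \tau': \oo^{\oplus m} \to q^* \cP,
$$
respectively. By the projection formula, $\theta' := q_* \tau'$ and $\theta := p_* \tau$ are isomorphisms
$$
\cQ^{\oplus m} \stackrel{\theta'}{\longrightarrow} \cP \otimes \cQ \stackrel{\theta}{\longrightarrow} \cP \otimes \cP \qquad \mbox{over } V_z.
$$

{\it Step 3: Comparison of lattices.} Put $S := S_z$ and $\Lambda := \cA \otimes S$. Over $S$, each of the three bundles in the last display is isomorphic to $\cP^{\oplus m}$. So we get three $\Lambda$-lattices of rank $m$ in the same $\Lambda[1/h]$-module, namely
\begin{align*}
P_0 &:= \Phi(\cP \otimes \cP) \otimes S, \\
P_1 &:= \theta \bigl(\Phi(\cP \otimes \cQ) \otimes S\bigr), \\
P_2 &:= \theta \theta' \bigl(\Phi(\cQ^{\oplus m}) \otimes S\bigr).
\end{align*}

{\it Claim}: $P_0 \succ P_1 \succ P_2$.

For the first relation, choose an isomorphism $\gamma: \cP \to \cQ$ over $S$. Its determinant $u$ is a unit of $H^0(\cX_S, \oo) = S$. We have $P_1 = gP_0$, where $g := \theta \circ (1 \otimes \gamma)$. Let $\Spec R$ be the base change of $W$ to $S[1/h]$. The ring $R$ is artinian, and $g = p_* \alpha$ for the automorphism
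$$
\alpha := \tau \circ p^* \gamma
$$
of $p^* \cP$ on $\Spec R$. Its determinant is $u$.

Choose a basis of $p^* \cP$ on $\Spec R$. It identifies $\cP \otimes \cP$ with $\cP^{\oplus m}$ over $S[1/h]$, and thus $P_0[1/h]$ with $\Lambda[1/h]^m$. The matrix of $g$ is the image of the matrix of $\alpha$ under the $S$-algebra homomorphism $R \to \Lambda[1/h]$ given by multiplication on $p_* \oo_W$. Since $R$ is commutative and artinian, we have
$$
\alpha \in \EL_m(R) \cdot \diag(u,1,\ldots,1).
$$
Hence, Lemma \ref{lem-lattice}(a) shows that $P_0 \succ P_1$.

For the second relation, let $\Spec R'$ be the base change of $T$ to $S$. The ring $R'$ is finite over $S$. It has no $h$-torsion because it is flat over $\cX$. The $R'$-lattices $q^* \cP$ and $\tau'((R')^m)$ have the same top exterior power. By Lemma \ref{lem-lattice}(b), for $j \gg 0$ the lattice $h^j \tau'((R')^m)$ is contained in $q^* \cP$, and the quotient has a filtration with $jm$ factors $R'/hR'$. Now apply the functor
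$$
\Phi \circ q_* = \Hom_{R'}(q^* \cP, -).
$$
It is exact. It takes $R'$ to $\Phi(\cQ) \otimes S \cong \Lambda$, hence $R'/hR'$ to $\Lambda/h\Lambda$. Thus $P_1 \succ P_2$, and the Claim is proved.

{\it Step 4: Globalization.} Choose $j$ large enough for all $z \in Z$ and put
$$
E := \Phi(\cP \otimes \cP) \otimes \oo_U(jH).
$$
By Step 1, this is a locally free $\cA$-module of rank $m$. By the Claim and Remark \ref{rem-admissible}(ii), the map $\theta \theta'$ extends to a $jm$-admissible map $\Phi(\cQ_z^{\oplus m}) \to E^z$ for every $z \in Z$. We apply Proposition \ref{prop-transfer}, with $\Delta_z$ the full module of homomorphisms. After removing from $U$ a closed subset of codimension at least three, we obtain a locally free $\cA$-module $E'$ with $(E')^z \cong \Phi(\cQ_z^{\oplus m})$ for all $z \in Z$.

The bundle $\cE := E' \otimes_{\cA} \cP$ over $U$ is locally isomorphic to $\cP^{\oplus m}$, so it is locally induced. Over $X_z^{\circ}$ we have the evaluation map
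$$
\cE \cong \Phi(\cQ_z^{\oplus m}) \otimes_{\cA} \cP \to \cQ_z^{\oplus m}.
$$
It is an isomorphism. Indeed, $V_z$ and $\Spec S_z$ form a flat cover of $X_z^{\circ}$, and over each of them $\cQ_z^{\oplus m}$ is locally isomorphic to $\cP^{\oplus m}$. By Lemma \ref{lem-glue} we can glue $\cE$ to the induced bundles $\cQ_z^{\oplus m}$. The resulting bundle is locally induced over an open neighborhood of $U \cup Z$, and such a neighborhood is $2$-dense.
\end{proof}

Our main result on stacks follows.

\begin{thm} \label{thm-stacks}
There is a $2$-dense open subspace $U \subset X$ such that $\cX_U$ has the resolution property. Equivalently, $\cX_U \cong [Q/\GL_n]$ for some $n$ and some quasi-affine scheme $Q$.
\end{thm}

\begin{proof}
Let $\cN \subset \oo_{\cX}$ be the nilpotent ideal of sections with nowhere dense support. It defines a closed substack $\cX_1$ without embedded points. Let $\rho_1: \cX_1 \to X_1$ be its coarse moduli space. The map $X_1 \to X$ is a finite universal homeomorphism. So we can identify the open subsets of $X_1$ and $X$, and codimensions agree.

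By Proposition \ref{prop-codim-two}, $\cX_1$ carries a locally induced bundle $\cE_1$ over a $2$-dense open subspace $U$. The obstructions to lifting it successively along the powers of $\cN$ lie in the second cohomology groups of the sheaves
$$
\cG_i := \sEnd(\cE_1) \otimes \cN^i/\cN^{i+1}, \qquad i \geq 1
$$
(cf.\ \cite{Mathur-res}, Section 2.1). By Lemma \ref{lem-induced}(c), these groups equal $H^2(U, \rho_{1*} \cG_i)$. The sheaves $\rho_{1*} \cG_i$ are coherent and have nowhere dense support. Hence, Lemma \ref{lem-H2} allows us to shrink $U$ so that all the groups vanish.

Thus, $\cE_1$ lifts to a bundle on $\cX_U$. The lift is faithful because $\cE_1$ is. By Theorem \ref{thm-spaces} we may also assume that $U \subset X$ has the resolution property. Now Theorem \ref{thm-TG} completes the proof.
\end{proof}

In dimension two nothing has to be removed.

\begin{corol}
Every separated noetherian algebraic space of dimension at most two has the resolution property. The same is true for every algebraic stack with finite diagonal that is of finite type over a noetherian ring and whose coarse moduli space has dimension at most two.
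\end{corol}

\begin{obs}
Let $X$ be a separated algebraic space of finite type over a noetherian ring. A torsion class in $H^2(X, {\mathbb G}_m)$ comes from a $\mu_n$-gerbe, and it is represented by an Azumaya algebra if this gerbe is a quotient stack (cf.\ \cite{EHKV}, Theorem 3.6, and \cite{Mathur-res}, Section 1.2). Hence, Theorem \ref{thm-stacks} shows that every such class is represented by an Azumaya algebra outside a closed subset of codimension at least three. Results of this type were first obtained by Mathur \cite{Mathur-Br}.
\end{obs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
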